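\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rank}{rank}

\title{Tight Degree Bounds for Annihilators\\ of Random, Explicit and Local Polynomial Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, how long the outputs of a constant-degree polynomial map can avoid satisfying an algebraic relation. By dimension counting, every degree-$d$ map with $n$ inputs and $m\gg n$ outputs has an \emph{annihilator} of degree $O(\Lambda)$, where $\Lambda=n\cdot(n/m)^{1/(d-1)}$. This is the basis of \"Unal's subexponential attack on constant-degree pseudorandom generators. To our knowledge, no matching lower bound was known for any family of maps of polynomial stretch.

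We show that a \emph{uniformly random} map over any prime field has no annihilator of degree $\Omega(\Lambda/d)$, except with probability $e^{-m}$. In particular, the least degree of a relation among $m$ random quadratic polynomials in $n$ variables over $\F_2$ is $\Theta(n^2/m)$. The proof uses no semi-regularity hypothesis and no large field.

Further, we give an \emph{explicit} map over every field that meets the counting bound up to a constant factor, and this factor tends to $1$ as $d$ grows. Finally, we show that Goldreich's generator, with a suitable degree-$d$ predicate, comes arbitrarily close to the optimal exponent while having \emph{constant locality}.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic way to tell a structured object from a random one is to find an equation that the structured object must satisfy. If the object depends polynomially on few parameters then such an equation always exists, because the parameters cannot support as many independent polynomials as the coordinates can. This observation yields hard polynomials from hitting sets (\cite{HS80}), and it is used in the analysis of extractors for polynomial sources (\cite{DGW09}). It is also the reason that algebraic lower bounds can be phrased as polynomials vanishing on all easy inputs (\cite{FSV18,GKSS17}). In this work we ask when the equation found by counting is the best one.

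\paragraph{Annihilators:} Given polynomials $G_1,\ldots,G_m$ of degree $d$ in $n<m$ variables, an annihilator is a non-zero polynomial $f$ with $f(G_1,\ldots,G_m)=0$. When $m=n+1$ its degree is well understood. Perron's theorem bounds it by $d^n$, and Kayal~\cite{Kay09} gave closely matching examples. The situation changes once there are many more outputs than inputs, as the degree then falls below $n$, and examples of Kayal's kind say nothing about this range.

\paragraph{Pseudorandom Generators:} Maps with many outputs are exactly the ones that are used as generators. Two standard candidates are a system of random quadratic polynomials over a small field (\cite{BGP06}) and Goldreich's random local function (\cite{Gol00}). An annihilator breaks such a generator, since it vanishes on every output but not on every string. \"Unal~\cite{Una23} showed that every degree-$d$ generator with $m=n^{1+\eps}$ outputs has an annihilator of degree $D=O(n^{1-\eps/(d-1)})$, which linear algebra finds in time $n^{O(D)}$. His bound is a worst-case one, and it leaves open whether the actual candidates have relations of much smaller degree.

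\paragraph{Our Work:} We show that random polynomial systems have no such relations, over every prime field. We also match the counting bound with an explicit map, and nearly match it with Goldreich's generator. The statements are in Section~\ref{sec:results}, after we fix the definitions and review what was known.

\subsection{The Degree of an Annihilator}

Over a finite field a distinguisher is a function, so we work with the following definition. Over an infinite field it is the usual one.

\begin{definition}[Annihilator]
Let $G:\F^n\to\F^m$ be a polynomial map. A polynomial $f\in\F[x_1,\ldots,x_m]$ is an \textbf{annihilator} of $G$ if it vanishes on $G(\F^n)$ but not on all of $\F^m$. We write $\ann(G)$ for the least total degree of an annihilator, and $\ann(G)=\infty$ if there is none.
\end{definition}

Thus $\ann(G)>D$ says that $G$ is a hitting set generator for all polynomials of degree at most $D$, whatever their circuit size. Throughout, $d\ge2$, $m\ge n$, and
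\[
	\Lambda:=\left(\frac{n^d}{m}\right)^{1/(d-1)}=n\cdot\left(\frac nm\right)^{1/(d-1)}.
\]
For $m\ge3(d+1)n$, counting shows that every degree-$d$ map has $\ann(G)\le\lceil25\Lambda\rceil$ (Proposition~\ref{prop:upper}).

\begin{question}\label{q:main}
Is there a degree-$d$ map with $\ann(G)=\Omega(\Lambda)$? Does a random map have this property, even over $\F_2$?
\end{question}

\subsection{Known Lower Bounds}

\paragraph{Hitting Set Generators:} The generator of Shpilka and Volkovich~\cite{SV15} hits polynomials of degree $D$ because its image contains all $D$-sparse vectors. Forbes, Shpilka and Volk~\cite{FSV18} obtained the same property from a sum of $D$ rank-one tensors. With tensors of order $d$ and side $m^{1/d}$ this is a degree-$d$ map, and it gives $\ann(G)\gtrsim n/(d\,m^{1/d})=\Lambda^{1-1/d}/d$. For $d=2$ it is the low-rank matrix generator studied by Andrews and Forbes~\cite{AF22}, whose annihilators begin in degree about $\sqrt\Lambda$. Andrews~\cite{And25} constructed generators of constant locality from circuit lower bounds, in the regime where $m$ is close to $n$.

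\paragraph{Proof Complexity:} An annihilator gives algebraic refutations of the statement $G(y)=z$ for some $z$. Hence the polynomial calculus lower bounds of Alekhnovich and Razborov~\cite{AR03} and of Applebaum and Lovett~\cite{AL18} bound $\ann(G)$ by $n^{\Omega(1)}$ from below, for local maps whose predicate has rational degree large compared to the stretch exponent. These arguments rely on expansion, so they do not apply to dense systems, and we do not know how to extract the exponent $1-\eps/(d-1)$ from them.

\paragraph{Generic Forms:} Boij and Conca~\cite{BC18} studied the Hilbert function of the algebra generated by generic forms. In cryptanalysis, random systems over small fields are usually analyzed by \emph{assuming} that the relevant matrices have their expected rank, as in the semi-regularity heuristic of Bardet, Faug\`ere and Salvy~\cite{BFS04}. Note that a theorem about generic maps would not by itself settle the random case. The determinant that certifies $\ann(G)>D$ has degree exponential in $D$, so the Schwartz--Zippel lemma only helps over exponentially large fields.

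\subsection{Our Results}\label{sec:results}

We answer both parts of Question~\ref{q:main}. Our main theorem concerns random maps.

\begin{theorem}[Section~\ref{sec:random}]\label{thm:random}
Let $p$ be any prime. Let $G:\F_p^n\to\F_p^m$ have degree at most $d$, where the coefficients of the multilinear monomials of degree $d$ are independent and uniform, and the other coefficients are fixed arbitrarily. Then, with probability at least $1-e^{-m}$,
\[
	\ann(G)>\frac{\Lambda}{10^7\,d}\,.
\]
\end{theorem}

By conditioning, this covers uniformly random polynomials of degree $d$. So for fixed $d$ and $3(d+1)n\le m\le n^d$, a random map has $\ann(G)=\Theta(\Lambda)$. We have not tried to optimize the constant. For an explicit map we obtain a much better one. Put
\[
	\ell_d:=\Big(1-\frac1d\Big)(d\cdot d!)^{-1/(d-1)},\qquad u_d:=e\cdot d^{-d/(d-1)}.
\]

\begin{theorem}[Sections~\ref{sec:upper} and~\ref{sec:explicit}]\label{thm:explicit}
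Fix $d$, let $\F$ be any field, and let $n\to\infty$ with $n\ln n\le m=o(n^d)$. Every map $\F^n\to\F^m$ of degree at most $d$ has $\ann(G)\le(u_d+o(1))\Lambda$. There is a degree-$d$ map over the prime field of $\F$, constructible in deterministic polynomial time, with $\ann(G)\ge(\ell_d-o(1))\Lambda$.
\end{theorem}

For $d=2$ the two constants are $1/8$ and $e/4$. By Stirling's formula $u_d/\ell_d=1+O((\log d)/d)$. Over an infinite field the lower bound passes to generic maps, as linear independence of the products of the $G_i$ is an open condition.

The outputs of these maps depend on many inputs. Our last result shows that this is almost unnecessary. In Goldreich's generator each output applies a fixed $k$-variate predicate $P$ to its own uniformly random $k$-tuple of distinct inputs, and the tuples are independent.

\begin{theorem}[Section~\ref{sec:local}]\label{thm:local}
Fix a field $\F$, integers $\kappa>d\ge2$, and a predicate $P\in\F[z_1,\ldots,z_k]$ of degree $d$ whose degree-$d$ part is a sum of $\kappa$ multilinear monomials on disjoint sets of variables. Fix $\eps>0$ and $\gamma$ with
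\[
	\eps\cdot\frac{\kappa+d}{\kappa(d-1)-d}<\gamma<1.
\]
Then Goldreich's generator with predicate $P$ and $m=\lfloor n^{1+\eps}\rfloor$ outputs has $\ann(G)>n^{1-\gamma}$ with probability $1-o(1)$.
\end{theorem}

As $\kappa$ grows, the threshold for $\gamma$ tends to the optimal value $\eps/(d-1)$. The lower-degree part of $P$ is arbitrary, so it may include the linear terms that are customarily added to resist correlation attacks.

\subsection{Techniques}

We first describe the explicit map. We split the inputs into $K$ blocks and let $G$ be a sum of $K$ maps, one for each block. As with the rank-one tensors of~\cite{FSV18}, a block of $b$ inputs can select any one of about $b^d$ vectors. However, we do not ask each block to reach every coordinate. We only ask that any $r$ blocks \emph{together} span $\F^m$. An annihilator is then sensitive to some block, and differencing along that block lowers its degree by one and uses up only that block. This can be repeated $K-r+1$ times, and $K=\Theta(\Lambda)$ blocks fit into $n$ inputs.

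A random map does not split into blocks. Differentiating along a block now produces an additional term, coming from monomials that meet several blocks, and we have no control over this term. There are also far too many candidate annihilators for a union bound. We therefore follow the whole \emph{space} of candidates while the blocks are revealed one at a time.

The point is that the uncontrolled term is fixed \emph{before} the coefficients inside the block are drawn. Each such coefficient vector thus imposes a linear condition on the candidates, given by a random member of an affine pencil. The rank of this member is, with constant probability, comparable to the generic rank of the linear part of the pencil, whatever the constant part is. The linear part is a directional derivative, whose rank we bound by a shadow inequality.

To get the right order of magnitude we measure a space $Q$ of degree-$j$ polynomials by $j\cdot(\dim Q)^{1/j}$. This is roughly the number of variables needed to hold $Q$, and each successful condition lowers it by a constant. All degrees make progress simultaneously, each one staying slightly behind the degree below it.

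\section{Preliminaries}\label{sec:prelim}

We use $x=(x_1,\ldots,x_m)$ for outputs and $y=(y_1,\ldots,y_n)$ for inputs, and write $y^E=\prod_{i\in E}y_i$. For $\pi\in\F^m$ we write $\partial_\pi=\sum_i\pi_i\,\partial/\partial x_i$.

Over a field with $q$ elements, a polynomial is \emph{reduced} if all its individual degrees are less than $q$. Over an infinite field every polynomial counts as reduced. Reducing modulo $x_i^q-x_i$ does not change the function and does not raise the degree, and a non-zero reduced polynomial is a non-zero function. So annihilators may be assumed to be reduced. They have positive degree.

\begin{lemma}\label{lem:top}
Let $G$ have degree at most $d$, and let $H$ be its homogeneous part of degree $d$. Let $f$ have degree $j$ and top homogeneous part $f_j$. If some reduced monomial has a non-zero coefficient in $f_j\circ H$, then $f$ does not vanish on $G(\F^n)$.
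\end{lemma}
\begin{proof}
The polynomial $f\circ G$ has degree at most $dj$, and its part of degree $dj$ is $f_j\circ H$. Reduction fixes reduced monomials and strictly lowers the degree of the others. Hence the given monomial survives.
\end{proof}

We use two standard inequalities.

\begin{fact}[Loomis and Whitney~\cite{LW49}]\label{fact:LW}
Let $j\ge2$, let $A$ be a finite set of $j$-tuples, and let $A_i$ be its projection that omits position $i$. Then $|A|^{j-1}\le\prod_{i=1}^j|A_i|$.
\end{fact}

\begin{fact}[Dvir, Kopparty, Saraf and Sudan~\cite{DKSS13}]\label{fact:DKSS}
The average multiplicity of a non-zero polynomial of degree at most $\rho$ at a uniformly random point of $\F_p^m$ is at most $\rho/p$.
\end{fact}

\section{Annihilators via Dimension Counting}\label{sec:upper}

The argument in this section is the usual one (see~\cite{Una23}). We include it in order to record the constants.

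\begin{proposition}\label{prop:upper}
Let $G:\F^n\to\F^m$ have degree at most $d$. If $m\ge3(d+1)n$ then $\ann(G)\le\lceil25\Lambda\rceil$. If $d$ is fixed, $m/n\to\infty$ and $m=o(n^d)$, then $\ann(G)\le(u_d+o(1))\Lambda$.
\end{proposition}
\begin{proof}
Composition with $G$ sends multilinear forms of degree $D$ to polynomials of degree at most $dD$. A non-zero multilinear polynomial is a non-zero function. Hence $\ann(G)\le D$ whenever
\begin{equation}\label{eq:count}
	\binom mD>\binom{n+dD}{dD}.
\end{equation}
If $25\Lambda\le n$, take $D=\lceil25\Lambda\rceil\le n$. The left side is at least $(m/D)^D$ and the right side is less than $(5n/D)^{dD}$, so it suffices that $D\ge5^{d/(d-1)}\Lambda$, which holds. If $25\Lambda>n$, take $D=n$. The left side is then at least $(3(d+1))^n$ and the right side is at most $(e(d+1))^n$.

For the second claim let $D=\lceil c\Lambda\rceil$ with $c$ constant, so that $D\to\infty$ and $D=o(n)$. The $D$-th roots of the two sides of \eqref{eq:count} are $(1+o(1))\,em/D$ and at most $(1+o(1))(en/(dD))^d$. The first is eventually larger when $c^{d-1}>e^{d-1}/d^d$, that is, when $c>u_d$.
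\end{proof}

\section{Explicit Maps via Spanning Subspaces}\label{sec:explicit}

We now give the construction behind Theorem~\ref{thm:explicit}.

\begin{construction}[Block Generator]\label{con:block}
Let $b\ge d$, $\mu=\binom bd$, $r=\lceil m/\mu\rceil$ and $K\ge r$. For each $t\in[K]$ and each $d$-subset $E\subseteq[b]$, let $v_{t,E}\in\F^m$. Assume that for every $S\subseteq[K]$ of size $r$, the vectors $v_{t,E}$ with $t\in S$ span $\F^m$. Define the map $G:\F^{Kb}\to\F^m$ by
\[
	G(y)=\sum_{t=1}^K\sum_{E}\Big(\prod_{i\in E}y_{t,i}\Big)\,v_{t,E}.
\]
\end{construction}

The required vectors come from Reed--Solomon codes.

\begin{lemma}\label{lem:vectors}
If $2^\mu\ge K$, then such vectors can be constructed over the prime field of $\F$ in deterministic polynomial time.
\end{lemma}
\begin{proof}
If the prime field has at least $K\mu$ elements, use the vectors $(1,a,\ldots,a^{m-1})$ for $K\mu$ distinct values of $a$. Any $m$ of them span.

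Otherwise the characteristic is a prime $p<K\mu$, and we can construct the field $L=\F_{p^\mu}$ (\cite{Sho90}). Choose distinct $a_1,\ldots,a_K\in L$. Any $r$ of the lines $L\cdot(1,a_t,\ldots,a_t^{r-1})$ span $L^r\cong\F_p^{\mu r}$. Take an $\F_p$-basis of each line and keep the first $m$ coordinates. Spanning is preserved under this projection and under extension of scalars.
\end{proof}

We analyze the construction by differencing once for each block, as in the study of sums of generators by Bogdanov and Viola~\cite{BV10}. The bound is analogous to the relation between the minimum distance of a code and products of linear forms (\cite{Toh10}).

\begin{proposition}\label{prop:block}
The map of Construction~\ref{con:block} satisfies $\ann(G)\ge K-r+2$.
\end{proposition}
\begin{proof}
For $S\subseteq[K]$, let $X_S$ be the set of outputs obtained when the blocks outside $S$ are zero. We show by induction on $|S|\ge r-1$ that a polynomial $f$ that vanishes on $X_S$, but not on $\F^m$, has degree at least $|S|-r+2$. As $0\in X_S$, the function $f$ is not constant. This gives the base case.

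Let $|S|\ge r$. The vectors $cv_{t,E}$ with $c\in\F$ and $t\in S$ generate the additive group of $\F^m$. Since $f$ is not constant, for one such vector $v=cv_{t,E}$ the difference $g(x)=f(x+v)-f(x)$ is a non-zero function.

Block $t$ can output $0$. It can also output $v$, by setting one variable in $E$ to $c$, the others in $E$ to $1$, and the rest to $0$. So $x$ and $x+v$ both lie in $X_S$ for every $x\in X_{S\setminus\{t\}}$, and $g$ vanishes on $X_{S\setminus\{t\}}$. Since $\deg g\le\deg f-1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound let $c=(d\cdot d!)^{-1/(d-1)}$, $K=\lfloor c\Lambda\rfloor$ and $b=\lfloor n/K\rfloor$. Both $K$ and $b$ tend to infinity, so $\mu=(1+o(1))(n/K)^d/d!$. Using $m\Lambda^{d-1}=n^d$ we get
\[
	r=(d!\,c^d+o(1))\Lambda=(c/d+o(1))\Lambda.
\]
In particular $r\le K$ for large $n$. Then $\mu\ge m/K\ge b\ln n\ge\log_2K$, so Lemma~\ref{lem:vectors} applies. Proposition~\ref{prop:block} gives $\ann(G)\ge(c-c/d-o(1))\Lambda$.
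\end{proof}

\section{Random Maps over Prime Fields}\label{sec:random}

In this section we prove Theorem~\ref{thm:random}. Let $\F=\F_p$, with algebraic closure $\Fbar$. We work in the graded ring
\[
	R=\F[x_1,\ldots,x_m]/(x_1^p,\ldots,x_m^p).
\]
Its part $R_j$ of degree $j$ has the reduced monomials of degree $j$ as a basis. The operators $\partial_\pi$ are well defined on $R$, because $\partial_\pi(x_i^pg)=x_i^p\partial_\pi g$.

\subsection{Derivatives of a Subspace}

We first show that some directional derivative preserves much of any given subspace. This is a weak form of Green's hyperplane restriction theorem~\cite{Gre89} that is valid in $R$. The first step of its proof is a well-known observation of Flanders~\cite{Fla62}.

\begin{lemma}\label{lem:shadow}
Let $j\ge1$, and let $Q\subseteq R_j\otimes\Fbar$ have dimension $k\ge1$. Then $\dim\partial_\pi Q\ge\frac12k^{1-1/j}$ for some $\pi\in\Fbar^m$.
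\end{lemma}
\begin{proof}
For $j=1$, a non-zero linear form has a non-zero derivative. So let $j\ge2$. Choose $\pi$ to maximize $\rho=\dim\partial_\pi Q$, and let $Q_0=Q\cap\ker\partial_\pi$.

We claim that $\partial_{\pi'}Q_0\subseteq\partial_\pi Q$ for every $\pi'$. Suppose instead that $g\in Q_0$ and $\partial_{\pi'}g\notin\partial_\pi Q$. Choose $g_1,\ldots,g_\rho\in Q$ whose images under $\partial_\pi$ are independent. The elements
\[
	\partial_{\pi+\tau\pi'}g_1,\ \ldots,\ \partial_{\pi+\tau\pi'}g_\rho,\ \partial_{\pi'}g
\]
are independent at $\tau=0$, and hence at some $\tau\ne0$. For such $\tau$ we have $\partial_{\pi'}g=\partial_{\pi+\tau\pi'}(g/\tau)$. This contradicts the maximality of $\rho$.

Let $A$ be the set of lexicographic leading monomials of elements of $Q_0$, so that $|A|=k-\rho$. Suppose $g\in Q_0$ has leading monomial $x^\alpha$ and $\alpha_i>0$. Since $\alpha_i<p$, the leading monomial of $\partial g/\partial x_i$ is $x^\alpha/x_i$. By the claim, all monomials obtained in this way are leading monomials of $\partial_\pi Q$, so there are at most $\rho$ of them.

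Write each member of $A$ as a sorted $j$-tuple of variables. Omitting any one position gives one of these at most $\rho$ monomials, so Fact~\ref{fact:LW} yields $(k-\rho)^{j-1}\le\rho^j$. Thus $k\le\rho+\rho^{j/(j-1)}\le2\rho^{j/(j-1)}$, which implies the lemma.
\end{proof}

The next lemma moves from the best direction over $\Fbar$ to a random direction over $\F$. It also allows us to ignore an arbitrary additive term.

\begin{lemma}\label{lem:pencil}
Let $A(\pi)$ be a matrix whose entries are homogeneous linear forms in $\pi$ over $\F$. Suppose that $A(\pi)$ has rank $\rho\ge1$ at some point of $\Fbar^m$. For every fixed matrix $\Gamma$ over $\F$ of the same shape,
\[
	\Pr_{\pi\in\F^m}\big[\rank(A(\pi)+\Gamma)\ge\rho/4\big]\ge1/3.
\]
\end{lemma}
\begin{proof}
Pass to a $\rho\times\rho$ submatrix on which $\det A(\pi)$ is a non-zero polynomial. This polynomial is the top homogeneous part of $\det(A(\pi)+\Gamma)$, which is therefore non-zero and of degree $\rho$. At a point where the submatrix has corank $\delta$, constant row operations make $\delta$ rows vanish, so the determinant has multiplicity at least $\delta$ there. By Fact~\ref{fact:DKSS} the expected corank is at most $\rho/2$. By Markov's inequality it exceeds $3\rho/4$ with probability at most $2/3$.
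\end{proof}

\subsection{Revealing One Block}

Set
\[
	K=\left\lfloor\frac{\Lambda}{384000\,d}\right\rfloor,\qquad D=\lfloor K/8\rfloor.
\]
Since $D+1>\Lambda/(10^7d)$, it suffices to prove that $\ann(G)>D$. We may assume that $D\ge1$. Note that $D\le K\le\Lambda\le n\le m$.

We choose disjoint sets of inputs $B_1,\ldots,B_{K-1}$, with $|B_t|=\lceil d\,(12000m/t)^{1/d}\rceil$. They fit, because
\[
	\sum_{t<K}|B_t|\le2d\,(12000m)^{1/d}\sum_{t<K}t^{-1/d}\le4d\,(12000m)^{1/d}K^{1-1/d}\le n.
\]
The last step uses $((4d)^d\cdot12000)^{1/(d-1)}=4d\,(48000d)^{1/(d-1)}\le384000\,d$. The number of $d$-subsets of $B_t$ is
\begin{equation}\label{eq:mu}
	\mu_t=\binom{|B_t|}{d}\ge(|B_t|/d)^d\ge12000m/t.
\end{equation}

Let $H$ be the degree-$d$ part of $G$, and let $\pi_E\in\F^m$ be the coefficient vector of $y^E$ in $H$. We condition once and for all on every coefficient except the vectors $\pi_E$ for which $E$ lies inside a single block. These remaining vectors are independent and uniform. The \emph{history at time $t$} consists of those of them that belong to $B_1,\ldots,B_{t-1}$.

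For $1\le t\le K$, define a ring homomorphism
\[
	\varphi_t:R\to\F[y]/(y_1^p,\ldots,y_n^p)
\]
by substituting $x_i\mapsto H_i$ and then setting all inputs outside $B_1\cup\cdots\cup B_{t-1}$ to zero. It is well defined since $H_i^p\in(y_1^p,\ldots,y_n^p)$. Let
\[
	Q_j(t)=R_j\cap\ker\varphi_t.
\]
These spaces are determined by the history at time $t$, they shrink as $t$ grows, and $Q_0(t)=0$. By Lemma~\ref{lem:top},
\begin{equation}\label{eq:goal}
	\text{if $Q_j(K)=0$ for all $1\le j\le D$, then $\ann(G)>D$.}
\end{equation}

We now isolate the condition that a single coefficient vector imposes.

\begin{lemma}\label{lem:condition}
For each $j\ge1$ and each $d$-subset $E\subseteq B_t$ there is a linear map $\Gamma_E$ on $R_j$, determined by the history at time $t$, such that every $f\in Q_j(t+1)$ satisfies
\[
	\varphi_t(\partial_{\pi_E}f)+\Gamma_Ef=0.
\]
\end{lemma}
\begin{proof}
In the identity $\varphi_{t+1}(f)=0$, set the variables of $B_t\setminus E$ to zero, and work modulo $y_i^2$ for $i\in E$. Then $H$ becomes $\widetilde H+y^E\pi_E$, where each monomial of $\widetilde H$ contains a variable from an earlier block. So $\widetilde H$ is determined by the history. Because $y^Ey_i=0$ for $i\in E$, Taylor expansion gives
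\[
	0=f(\widetilde H)+y^E(\partial_{\pi_E}f)(\widetilde H)=f(\widetilde H)+y^E\varphi_t(\partial_{\pi_E}f).
\]
View both sides as polynomials in the variables of $E$, and take the coefficient of $y^E$. The lemma follows, with $\Gamma_Ef$ defined as this coefficient of $f(\widetilde H)$.
\end{proof}

\begin{definition}[Width]
For $j\ge1$, the \textbf{width} of a subspace $Q\subseteq R_j$ is $w_j(Q)=j\cdot(\dim Q)^{1/j}$.
\end{definition}

For $j\le m$ we have $\dim R_j\le(e(m+j)/j)^j$, so every width is at most $6m$. We will compare widths with the schedule
\[
	\beta(j,s)=30m\Big(\frac{4j}{s}-1\Big),\qquad\beta_+(j,s)=\max\{0,\beta(j,s)\},
\]
which is decreasing in $s$. The following lemma shows that one block advances the schedule by one step.

\begin{lemma}\label{lem:block}
Let $1\le j\le D$, let $t<K$, and let $s\ge t/2$ be an integer. Fix a history at time $t$ for which $w_j(Q_j(t))\le\beta_+(j,s)$ and, if $j\ge2$, also $w_{j-1}(Q_{j-1}(t))\le\beta_+(j-1,s)$. Then
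\[
	\Pr\big[w_j(Q_j(t+1))>\beta_+(j,s+1)\big]\le e^{-500m/t}.
\]
\end{lemma}
\begin{proof}
If $j>(s+1)/2$ then $\beta(j,s+1)>30m$, and there is nothing to prove. So assume $j\le(s+1)/2$. Direct calculation gives
\begin{align}
	\beta(j,s)-\beta(j,s+1)&=\frac{120mj}{s(s+1)}\le\frac{60m}{s},\label{eq:drop}\\
	\beta(j,s+1)-\beta(j-1,s)&=\frac{120m(s+1-j)}{s(s+1)}\ge\frac{60m}{s}.\label{eq:gap}
\end{align}

Start with $Q=Q_j(t)$, and reveal the $\mu_t$ vectors $\pi_E$ of the block one by one. After each, replace $Q$ by its subspace satisfying the condition of Lemma~\ref{lem:condition}. The final $Q$ contains $Q_j(t+1)$. Call a step \emph{successful} if $w_j(Q)\le\beta_+(j,s+1)$ already holds before it, or if it lowers $w_j(Q)$ by at least $1/16$. We claim that each step is successful with probability at least $1/3$, given the previous steps.

Suppose that $w:=w_j(Q)>\beta_+(j,s+1)$. Write $k=\dim Q\ge1$ and $k'=\dim Q_{j-1}(t)$. We first show that
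\begin{equation}\label{eq:lower-level}
	k'\le\tfrac14k^{1-1/j}.
\end{equation}
This is clear if $k'=0$. Otherwise $j\ge2$ and $0<w':=w_{j-1}(Q_{j-1}(t))\le\beta(j-1,s)$. In particular $j-1>s/4$, so \eqref{eq:gap} gives $w-w'\ge60m/s\ge15m/(j-1)$. As $w\le6m$, we obtain
\[
	\frac{k'}{k^{1-1/j}}=\Big(\frac{j}{j-1}\Big)^{j-1}\Big(\frac{w'}{w}\Big)^{j-1}\le e\Big(1-\frac{2.5}{j-1}\Big)^{j-1}\le e^{-1.5}<\frac14.
\]

The kernel of $\varphi_t$ on $R_{j-1}$ has dimension $k'$, also after extending scalars to $\Fbar$. So by Lemma~\ref{lem:shadow} and \eqref{eq:lower-level}, for some $\pi\in\Fbar^m$ the map $f\mapsto\varphi_t(\partial_\pi f)$ has rank at least $\frac12k^{1-1/j}-k'\ge\frac14k^{1-1/j}$ on $Q\otimes\Fbar$.

The next vector $\pi_E$ is uniform and independent of $Q$, $\varphi_t$ and $\Gamma_E$. By Lemma~\ref{lem:pencil}, with probability at least $1/3$ the dimension of $Q$ drops by at least $\frac1{16}k^{1-1/j}$. Put $z=k^{1/j}\ge1$. Since
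\[
	z^j-\frac{z^{j-1}}{16}\le\Big(z-\frac1{16j}\Big)^j,
\]
the width then drops by at least $1/16$. This proves the claim.

By the Chernoff bound, at least $\mu_t/6$ steps are successful, except with probability $e^{-\mu_t/24}\le e^{-500m/t}$. By \eqref{eq:mu} and $s\ge t/2$ we have $\mu_t/6\ge1000m/s$. If the width never reached $\beta_+(j,s+1)$, these steps would lower it by more than $60m/s$ from a starting value of at most $\beta_+(j,s)$. That contradicts \eqref{eq:drop}.
\end{proof}

\subsection{Revealing All Blocks}

When $m$ is linear in $n$, the failure probability in Lemma~\ref{lem:block} is only a small constant for the later blocks. So we allow failures, and show that they cannot accumulate.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We give each degree $j$ a clock $s(j,t)$. Set $s(j,1)=1$ and $s(0,t)=t$. For $1\le j\le D$ and $t<K$, let
\[
	\sigma(j,t)=\min\{s(j-1,t),\,s(j,t)\}.
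\]
If $w_j(Q_j(t+1))\le\beta_+(j,\sigma(j,t)+1)$, set $s(j,t+1)=\sigma(j,t)+1$. Otherwise set $s(j,t+1)=\sigma(j,t)$, and say that $(j,t)$ \emph{stalls}. The clocks at time $t$ are determined by the history at time $t$.

We have $\beta(j,1)\ge6m$, widths never increase with time, and $\beta_+$ is non-increasing in $s$. So by induction on $t$,
\begin{equation}\label{eq:invariant}
	w_j(Q_j(t))\le\beta_+(j,s(j,t))\qquad(1\le j\le D).
\end{equation}
Call a stall at $(j,t)$ \emph{unlucky} if $\sigma(j,t)\ge t/2$. By \eqref{eq:invariant}, Lemma~\ref{lem:block} applies with $s=\sigma(j,t)$. Thus, given any history at time $t$, the probability of an unlucky stall at $(j,t)$ is at most $e^{-500m/t}$.

If $s(j,K)\ge K/2$ for every $j\le D$, then $4j\le s(j,K)$. In this case \eqref{eq:invariant} gives $Q_j(K)=0$, and we are done by \eqref{eq:goal}.

Otherwise, let $t$ be the first time at which $s(j,t)<t/2$ for some $j$. Trace a path backwards from $j_t=j$, choosing $j_u\in\{j_{u+1}-1,j_{u+1}\}$ so that $s(j_u,u)=\sigma(j_{u+1},u)$. Stop when $u=1$ or $j_u=0$. The lag $u-s(j_u,u)$ is zero where the path stops. Moving forwards, it grows by one when $(j_{u+1},u)$ stalls and is unchanged otherwise. At time $t$ it exceeds $t/2$. Hence the path has more than $t/2$ stalls, and by the minimality of $t$ they are all unlucky.

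There are at most $K^24^K$ choices for $t$, $j$, the path and the set of stalling times. For a fixed choice the stalls occur at distinct times $u<t$. By successive conditioning, they all occur and are unlucky with probability at most $(e^{-500m/t})^{t/2}=e^{-250m}$. Since $K\le m$, the total probability is at most $K^24^Ke^{-250m}\le e^{-m}$.
\end{proof}

\section{Local Maps}\label{sec:local}

We now prove Theorem~\ref{thm:local}. The degree-$d$ part of the $i$-th output is $H_i=\sum_{a=1}^\kappa y^{E_{i,a}}$, for disjoint $d$-sets $E_{i,1},\ldots,E_{i,\kappa}$. We call each pair $(i,a)$ a \emph{slot}. We will show that $H$ has the property of the Shpilka--Volkovich generator~\cite{SV15}: any few outputs can be made free while all others are zero. The proof is a peeling argument of the kind used with boundary expanders (\cite{AR03}).

\begin{definition}[Clean Slot]
For $T\subseteq[m]$, let $V(T)$ be the union of the sets $E_{i,a}$ with $i\in T$. A slot $(i,a)$ with $i\in T$ is \textbf{clean for $T$} if $E_{i,a}$ is disjoint from the set of every other slot, in or out of $T$, that is contained in $V(T)$.
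\end{definition}

\begin{lemma}\label{lem:peel}
If every non-empty $T$ of size at most $D$ has a clean slot, then $\ann(G)>D$.
\end{lemma}
\begin{proof}
Let $f$ be reduced, of degree $j$ with $1\le j\le D$. Let $T$ be the set of variables in some monomial of its top part $f_j$. Select a clean slot $(i,a)$ for $T$, remove $i$ from $T$, and repeat. This selects one set $E_i$ for each $i\in T$. Each is disjoint from those selected later, by cleanness. Let $U$ be their union.

No unselected slot has its set $E$ inside $U$. Indeed, consider the first selected set that meets $E$. Then $E$ lies in the union of this set and the later ones, so the selected slot was not clean when it was chosen.

Setting the inputs outside $U$ to zero therefore turns $H_i$ into $y^{E_i}$ for $i\in T$, and into zero for $i\notin T$. This substitution sends distinct reduced monomials in the variables of $T$ to distinct reduced monomials. So $f_j\circ H$ contains a reduced monomial, and Lemma~\ref{lem:top} applies.
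\end{proof}

\begin{lemma}\label{lem:clean}
Under the hypotheses of Theorem~\ref{thm:local}, with probability $1-o(1)$ every non-empty $T$ of size at most $n^{1-\gamma}$ has a clean slot.
\end{lemma}
\begin{proof}
Below, $C$ denotes constants depending only on $d$ and $\kappa$, and $n\ge2k$. Fix $T$ of size $t\le n^{1-\gamma}$, and reveal the $d\kappa t$ input indices of its slots in order. Let $g$ be the number of them that repeat an earlier one. Let $h$ be the number of slots outside $T$ whose set lies in $V(T)$.

At most $2g$ slots of $T$ meet another slot of $T$. The remaining slots of $T$ are pairwise disjoint, so an outside slot meets at most $d$ of them. Hence, if no slot is clean, then $2g+dh\ge\kappa t$. This inequality persists when $g$ and $h$ are capped at $\kappa t$.

Given all previously revealed indices, a new index falls in a set of size $d\kappa t$ with probability at most $2d\kappa t/n$. So for fixed $g,h\le\kappa t$, the probability of at least $g$ repeats and at least $h$ such outside slots is at most
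\[
	2^{d\kappa t}\Big(\frac{2d\kappa t}{n}\Big)^{g}\cdot\frac{(\kappa m)^h}{h!}\Big(\frac{2d\kappa t}{n}\Big)^{dh}\le C^t\Big(\frac tn\Big)^g\Big(\frac{mt^{d-1}}{n^d}\Big)^h,
\]
where we used $t^h/h!\le e^t$. Put
\[
	\theta=\max\big\{(t/n)^{1/2},\ (mt^{d-1}/n^d)^{1/d}\big\}.
\]
Since $\gamma>\eps/(d-1)$, we have $\theta\le1$. Summing over $g$ and $h$, the set $T$ has no clean slot with probability at most $C^t\theta^{\kappa t}$. The union bound over all $T$ of size $t$ gives $(C(m/t)\theta^\kappa)^t$.

As $\kappa\ge3$, the quantity $(m/t)\theta^\kappa$ increases with $t$. It is therefore at most
\[
	\max\big\{n^{\eps+\gamma-\kappa\gamma/2},\ n^{\eps+\gamma+\kappa(\eps-(d-1)\gamma)/d}\big\}.
\]
The second exponent is negative by the hypothesis on $\gamma$. The first is negative when $\gamma>2\eps/(\kappa-2)$. This also follows from the hypothesis, because $(\kappa+d)(\kappa-2)\ge2(\kappa(d-1)-d)$ for $\kappa\ge d$. The total failure probability is thus at most $\sum_{t\ge1}(Cn^{-\Omega(1)})^t=o(1)$.
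\end{proof}

Theorem~\ref{thm:local} follows from Lemmas~\ref{lem:peel} and~\ref{lem:clean}, with $D=\lfloor n^{1-\gamma}\rfloor$.

\section{Discussion and Open Problems}\label{sec:discussion}

We have shown that dimension counting gives the correct order for the degree of an annihilator, both in the worst case and for random maps over prime fields. Thus an attack that linearizes over all monomials up to some degree must use degree $\Omega(\Lambda)$ against these maps. This concerns exact relations only. It is not a proof of pseudorandomness, and it does not exclude polynomials that are merely biased on the outputs.

We have not determined the leading constant for fixed $d$. For quadratic maps the worst-case value of $\ann(G)\cdot m/n^2$ is asymptotically between $1/8$ and $e/4$. It seems plausible that $e/4$ is correct, even for random maps.

Theorem~\ref{thm:random} is restricted to prime fields. Over $\F_{p^a}$ a reduced polynomial can be a $p$-th power, in which case its derivatives vanish and Lemma~\ref{lem:shadow} fails. Theorems~\ref{thm:explicit} and~\ref{thm:local} have no such restriction.

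Finally, the local maps of Theorem~\ref{thm:local} are random, and for fixed locality their exponent falls slightly short of $1-\eps/(d-1)$. We do not know whether this loss is necessary, or how to construct such maps explicitly.

\begin{thebibliography}{GKSS17}
\small

\bibitem[AF22]{AF22} R.~Andrews and M.~A.~Forbes. Ideals, determinants, and straightening: proving and using lower bounds for polynomial ideals. In \emph{STOC}, 2022.

\bibitem[AL18]{AL18} B.~Applebaum and S.~Lovett. Algebraic attacks against random local functions and their countermeasures. \emph{SIAM J. Comput.}, 47(1), 2018.

\bibitem[And25]{And25} R.~Andrews. Algebraic pseudorandomness in $\mathsf{VNC}^0$. In \emph{CCC}, 2025.

\bibitem[AR03]{AR03} M.~Alekhnovich and A.~A.~Razborov. Lower bounds for polynomial calculus: non-binomial case. \emph{Proc. Steklov Inst. Math.}, 242, 2003.

\bibitem[BC18]{BC18} M.~Boij and A.~Conca. On Fr\"oberg--Macaulay conjectures for algebras. \emph{Rend. Istit. Mat. Univ. Trieste}, 50, 2018.

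\bibitem[BFS04]{BFS04} M.~Bardet, J.-C.~Faug\`ere and B.~Salvy. On the complexity of Gr\"obner basis computation of semi-regular overdetermined algebraic equations. In \emph{International Conference on Polynomial System Solving}, 2004.

\bibitem[BGP06]{BGP06} C.~Berbain, H.~Gilbert and J.~Patarin. QUAD: a practical stream cipher with provable security. In \emph{EUROCRYPT}, 2006.

\bibitem[BV10]{BV10} A.~Bogdanov and E.~Viola. Pseudorandom bits for polynomials. \emph{SIAM J. Comput.}, 39(6), 2010.

\bibitem[DGW09]{DGW09} Z.~Dvir, A.~Gabizon and A.~Wigderson. Extractors and rank extractors for polynomial sources. \emph{Comput. Complexity}, 18(1), 2009.

\bibitem[DKSS13]{DKSS13} Z.~Dvir, S.~Kopparty, S.~Saraf and M.~Sudan. Extensions to the method of multiplicities, with applications to Kakeya sets and mergers. \emph{SIAM J. Comput.}, 42(6), 2013.

\bibitem[Fla62]{Fla62} H.~Flanders. On spaces of linear transformations with bounded rank. \emph{J. London Math. Soc.}, 37, 1962.

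\bibitem[FSV18]{FSV18} M.~A.~Forbes, A.~Shpilka and B.~L.~Volk. Succinct hitting sets and barriers to proving lower bounds for algebraic circuits. \emph{Theory of Computing}, 14, 2018.

\bibitem[GKSS17]{GKSS17} J.~A.~Grochow, M.~Kumar, M.~Saks and S.~Saraf. Towards an algebraic natural proofs barrier via polynomial identity testing. arXiv:1701.01717, 2017.

\bibitem[Gol00]{Gol00} O.~Goldreich. Candidate one-way functions based on expander graphs. ECCC TR00-090, 2000.

\bibitem[Gre89]{Gre89} M.~Green. Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann. In \emph{Algebraic Curves and Projective Geometry}, Lecture Notes in Math. 1389, 1989.

\bibitem[HS80]{HS80} J.~Heintz and C.-P.~Schnorr. Testing polynomials which are easy to compute. In \emph{STOC}, 1980.

\bibitem[Kay09]{Kay09} N.~Kayal. The complexity of the annihilating polynomial. In \emph{CCC}, 2009.

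\bibitem[LW49]{LW49} L.~H.~Loomis and H.~Whitney. An inequality related to the isoperimetric inequality. \emph{Bull. Amer. Math. Soc.}, 55, 1949.

\bibitem[Sho90]{Sho90} V.~Shoup. New algorithms for finding irreducible polynomials over finite fields. \emph{Math. Comp.}, 54, 1990.

\bibitem[SV15]{SV15} A.~Shpilka and I.~Volkovich. Read-once polynomial identity testing. \emph{Comput. Complexity}, 24(3), 2015.

\bibitem[Toh10]{Toh10} \c{S}.~O.~Toh\u{a}neanu. On the De Boer--Pellikaan method for computing minimum distance. \emph{J. Symbolic Comput.}, 45(10), 2010.

\bibitem[\"Una23]{Una23} A.~\"Unal. Worst-case subexponential attacks on PRGs of constant degree or constant locality. In \emph{EUROCRYPT}, 2023.

\end{thebibliography}

\end{document}
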